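\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\scri}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{GAUGE THEORY OF GRAVITY WITH DE SITTER ASYMPTOTICS:\\
RECOVERY OF THE EINSTEIN EQUATION\\ AND CLASSIFICATION OF THE EXCEPTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when Yang's gauge theory of gravity, with a de Sitter boundary condition, reduces to the Einstein equation with $\Lambda=3/l^2$, whatever the vacuum energy. The analysis is nonlinear and assumes no symmetry. In the presence of matter, the failure of the Einstein equation is controlled by a single function $\rho$ on future infinity, which vanishes wherever the Cotton tensor of infinity does not. For a generic boundary metric the Einstein equation therefore holds exactly throughout the domain of dependence of infinity. In pure space we classify the exceptions. Near each connected region of infinity where $\rho\neq0$, the spacetime is conformally flat, or has spherical, plane or hyperbolic symmetry, or is of Bianchi type I. All analytic data of these three kinds occur. If infinity is the round sphere, as de Sitter symmetry demands, only the first kind survives, and every analytic solution is either Einstein or conformally flat near infinity.
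\end{abstract}

\section{Introduction}

In general relativity a constant vacuum energy acts on the geometry just as a cosmological constant (CC) does. One must then explain why its very large estimated value is not seen, and what sets the small value that is seen \cite{Weinberg}. Chen \cite{Chen}, building on Cook \cite{Cook}, proposed to answer both questions within the gauge theory of gravity of Stephenson, Kilmister and Yang \cite{SKY}. The field equation of that theory is of third order in the metric and is blind to vacuum energy. The proposal is that one integration returns the Einstein equation, and that de Sitter asymptotics with radius $l$ fixes the constant of integration to be $3/l^2$.

The difficulty is that the integration produces a tensor field and not just a constant. Non-Einstein solutions have been known since 1975 \cite{Thompson}, and some of them approach de Sitter space: Chen, Izumi and Tung \cite{CIT} found a ``dark radiation'' term in the Friedmann equation of the theory. So the proposal does not hold as stated, and one needs to know how large its set of exceptions is.

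In this paper we answer that question. Theorem \ref{t1} gives a necessary and sufficient condition for the Einstein equation to hold, with matter, and shows that a generic geometry at infinity enforces it. Theorem \ref{t2} classifies the exceptions in pure space. Theorem \ref{t3} treats exact de Sitter symmetry at infinity, the case considered in \cite{Chen}.

Several of our tools come from earlier work. The reduction of the field equation to a trace-free Codazzi tensor is in \cite{CIT}. That paper and \cite{MM} analyze this tensor when it has a prescribed algebraic form, such as that of a perfect fluid, and \cite{CIT} leaves the general form open. The initial value problem is discussed in \cite{GN}. The algebraic restriction that a Codazzi tensor places on the curvature is due to Derdzi\'nski and Shen \cite{DS}. The expansion at infinity is that of Starobinsky and of Fefferman and Graham \cite{FG}, and Friedrich \cite{Friedrich} solved the Einstein equation from data at infinity. Maldacena \cite{Maldacena} used a boundary condition to select Einstein solutions in conformal gravity.

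The closest classification result is Riemannian. Derdzi\'nski \cite{Der} showed that a solution of Yang's equation outside five known classes has orthogonal coordinates adapted to its curvature, and he reduced the remaining case to a polynomial system, which he left unsolved. We borrow his frame method. A related problem arises for ``silent'' dust universes \cite{silent}, whose flow, unlike ours, is geodesic. The main new step here is to solve the remaining case for asymptotically de Sitter spacetimes, by means of obstructions at the second, third and sixth orders of the expansion at infinity.

\section{Gauge Theory of Gravity and Its Constant of Integration}

We use the signature $(-+++)$. Greek indices run from 0 to 3 and Latin indices from 1 to 3. With the matter current of Camenzind and Cook \cite{Camenzind,Cook}, the field equation is
\begin{equation}\label{field}
\nabla_\alpha X_{\beta\gamma}=\nabla_\beta X_{\alpha\gamma},\qquad
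X_{\alpha\beta}=R_{\alpha\beta}-8\pi G\big(T_{\alpha\beta}-\tfrac12Tg_{\alpha\beta}\big),\qquad \nabla^\alpha T_{\alpha\beta}=0 .
\end{equation}
A symmetric tensor obeying the first relation is called a Codazzi tensor. Adding a constant multiple of $g_{\alpha\beta}$ to $T_{\alpha\beta}$ leaves (\ref{field}) unchanged, so we take $T_{\alpha\beta}$ to have its vacuum energy subtracted. In pure space, $T_{\alpha\beta}=0$, the equation is equivalent to $\nabla^\alpha R_{\alpha\beta\gamma\delta}=0$, and also to the statement that $R$ is constant and the Weyl tensor is divergence free.

Let $X$ be the trace of $X_{\alpha\beta}$. Contracting (\ref{field}) gives $\nabla^\alpha X_{\alpha\beta}=\nabla_\beta X$, while the Bianchi identity gives $\nabla^\alpha X_{\alpha\beta}=\frac12\nabla_\beta X$. Hence $X=4\Lambda$ is constant, and
\begin{equation}\label{einstein}
G_{\alpha\beta}+\Lambda g_{\alpha\beta}=8\pi G\,T_{\alpha\beta}+S_{\alpha\beta},
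\end{equation}
where $S_{\alpha\beta}=X_{\alpha\beta}-\Lambda g_{\alpha\beta}$ is a trace-free, divergence-free Codazzi tensor. The question is whether $S_{\alpha\beta}$ vanishes.

We shall need the following case of the theorem of \cite{DS}.

\begin{lemma}\label{alg}
Suppose that $S^\alpha{}_\beta=\diag(\lambda_0,\dots,\lambda_3)$ in an orthonormal frame, with $\lambda_i\neq\lambda_0$ for all $i$. Then $R_{0ijk}=0$, and the matrix $R_{0i0j}$ commutes with $S_{ij}$.
\end{lemma}

\begin{proof}
Differentiate the Codazzi equation and antisymmetrize. The Ricci identity gives, without summation,
$\lambda_\delta R_{\alpha\beta\gamma\delta}+\lambda_\alpha R_{\beta\delta\gamma\alpha}+\lambda_\beta R_{\delta\alpha\gamma\beta}=0$.
For $\gamma=\alpha$ this is $(\lambda_\delta-\lambda_\beta)R_{\alpha\beta\alpha\delta}=0$, which yields $R_{ij i0}=0$ and the commutation. For cyclic $(i,j,k)$ put $x_i=R_{0ijk}/(\lambda_i-\lambda_0)$. The choice $(\alpha,\beta,\gamma,\delta)=(i,j,k,0)$ and the first Bianchi identity give $x_i+x_j=0$. Thus all $x_i$ vanish.
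\end{proof}

\section{de Sitter Asymptotics and the Einstein Equation}

We call a solution \emph{asymptotically de Sitter} if it admits a spacelike future boundary $\scri$, with defining function $\Omega$, such that $\Omega^2g$ is a smooth Lorentzian metric up to $\scri$ and
\begin{equation}\label{falloff}
R^\alpha{}_\beta=3l^{-2}\delta^\alpha_\beta+O(\Omega^2),\qquad T^\alpha{}_\beta=O(\Omega^3).
\end{equation}
Here $O(\Omega^r)$ means $\Omega^r$ times a smooth field. The condition on matter is the usual one \cite{ABK} and allows dust and radiation. The condition on the Ricci tensor is one order weaker than the Einstein equation would imply. It follows at once that $\Lambda=3/l^2$ and $S^\alpha{}_\beta=O(\Omega^2)$. We now set $l=1$.

For each metric $h$ in the conformal class of $\scri$ there is a normal form \cite{FG}
\begin{equation}\label{normal}
g=-dt^2+z^{-2}h(z),\qquad z=e^{-t},\qquad h(0)=h .
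\end{equation}
A dot denotes $\partial_t=-z\partial_z$, and $f^{(r)}$ denotes the Taylor coefficient of $z^r$ in $f$. The slices have extrinsic curvature $K=1-\frac z2h(z)^{-1}\partial_zh(z)$ and covariant derivative $D$. The Gauss--Codazzi equations read
\begin{equation}\label{GC}
R^0{}_0=\tr(\dot K+K^2),\quad
(R^i{}_j)=\dot K+(\tr K)K+z^2\mathrm{Ric}[h(z)],\quad
R_{0i}=D^jK_{ji}-D_i\tr K .
\end{equation}
At order $z^r$ the coefficient $K^{(r)}$ enters the first two of these through
\begin{equation}\label{indicial}
(2-r)\tr K^{(r)}\qquad\text{and}\qquad(3-r)K^{(r)}+\tr K^{(r)} .
\end{equation}
In particular $K^{(1)}=0$.

Take an orthonormal frame that is parallel along $e_0=\partial_t$. The vectors $z^{-1}e_\alpha$ and the connection coefficients are smooth up to $\scri$. Put $\mu=S_{00}$, $q_i=S_{0i}$ and $s_{ij}=S_{ij}$, so that $\tr s=\mu$. The Codazzi equation contains
\begin{equation}\label{Seq}
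\dot s_{ij}=D_iq_j-K_{ik}s_{kj}-\mu K_{ij},\qquad
(\tr K)q_i-K_{ij}q_j=D^js_{ji}-D_i\mu .
\end{equation}
Each $D_i$ carries a factor $z$. At order $z^r$ these equations therefore express $q^{(r)}$, $(r-4)\mu^{(r)}$ and $(r-1)$ times the trace-free part of $s^{(r)}$ linearly in terms of lower coefficients of $S$. Since $S=O(z^2)$, we obtain
\begin{equation}\label{rho}
\mu=\rho z^4+O(z^5),\qquad s_{ij}=\tfrac13\rho z^4\delta_{ij}+O(z^5),\qquad q=-\tfrac13z^5\,d\rho+O(z^6),
\end{equation}
for some function $\rho$ on $\scri$. This function and the metric determine all the higher coefficients. We call $\rho$ the dark radiation density.

It now follows from (\ref{GC}) that
\begin{equation}\label{Kexp}
K=1-z^2P-z^3\cE+O(z^4),
\end{equation}
where $P=\mathrm{Ric}[h]-\frac14R[h]\,h$ is the Schouten tensor of $h$, and $\cE$ is defined by this formula. In pure space (\ref{GC}) shows that $\cE$ is trace free and divergence free. Under $h\to\omega^2h$ one has $\rho\to\omega^{-4}\rho$ and, in pure space, $\cE^i{}_j\to\omega^{-3}\cE^i{}_j$.

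The electric part $E_{ij}=-C_{i0j0}$ of the Weyl tensor is the trace-free part of $\dot K+K^2-\frac12(R^i{}_j)$. Up to sign, the magnetic part is the curl of $K$ on the slices. Thus
\begin{equation}\label{EB}
E=O(z^3),\qquad \pm B=z^3\curl P+z^4\curl\cE+O(z^5),
\end{equation}
and $E=z^3\cE+O(z^4)$ in pure space. The tensor $\curl P$ is the Cotton tensor of $h$. It vanishes on an open set exactly when $h$ is locally conformally flat there.

To pass from Taylor series to actual solutions we use a standard energy estimate.

\begin{lemma}\label{flat}
Let $y$ be smooth for $z\geq0$ near $p\in\scri$ and vanish to infinite order at $z=0$. Suppose that $\partial_zy=A^i\partial_iy+z^{-1}A^0y$, where all the matrices are smooth and the $A^i$ are symmetric. Then $y=0$ near $p$.
\end{lemma}

\begin{proof}
Let $I(z)$ be the integral of $|y|^2$ over the ball $|x-p|\leq\epsilon-Lz$. For large $L$ the boundary term has a favorable sign, and $dI/dz\leq CI/z$. So $z^{-C}I$ is nonincreasing, and it tends to zero as $z\to0$.
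\end{proof}

\begin{theorem}\label{t1}
Consider an asymptotically de Sitter solution of (\ref{field}).
\begin{enumerate}
\item[(a)] The Einstein equation $G_{\alpha\beta}+3l^{-2}g_{\alpha\beta}=8\pi G\,T_{\alpha\beta}$ holds in the interior of the domain of dependence of an open set $U\subset\scri$ if and only if $\rho=0$ on $U$.
\item[(b)] Where $\rho\neq0$, the Cotton tensor of $\scri$ vanishes, and $\curl\cE=0$ for the choice of $h$ that makes $|\rho|=1$.
\end{enumerate}
In particular, if the Cotton tensor is nonzero on a dense subset of $\scri$, the Einstein equation holds in the interior of the domain of dependence of $\scri$.
\end{theorem}

\begin{proof}
(a) Necessity is clear from (\ref{rho}). If $\rho=0$ on $U$, then $S$ vanishes to infinite order there. The equations $\nabla_0S_{i\beta}=\nabla_iS_{0\beta}$ and $\nabla_0S_{0\beta}=\sum_i\nabla_iS_{i\beta}$, divided by $z$, have the form required in Lemma \ref{flat}. So $S=0$ near $U$. Furthermore $\Box S_{\beta\gamma}=[\nabla^\alpha,\nabla_\beta]S_{\alpha\gamma}$ is a linear homogeneous wave equation, which carries this conclusion through the domain of dependence.

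(b) Choose $h$ so that $\rho=\pm1$. By (\ref{rho}), the boundary value of $z^{-4}S^\alpha{}_\beta$ is $\pm\diag(-1,\frac13,\frac13,\frac13)$, and its $0i$ entries are $O(z^2)$. Near $\scri$ there is therefore a unit timelike eigenvector $u=e_0+O(z^2)$ with a simple eigenvalue, and $S$ is diagonalizable on $u^\perp$. By Lemma \ref{alg} the magnetic Weyl tensor relative to $u$ vanishes. Since the Weyl tensor is $O(z^3)$, the magnetic part relative to $e_0$ is $O(z^5)$. The claim follows from (\ref{EB}).
\end{proof}

The Cotton tensor has five components and $\scri$ has three dimensions. By transversality, the metrics on a closed $\scri$ whose Cotton tensor vanishes nowhere form an open dense set. For an analytic metric on a connected $\scri$, it is enough that it be nonzero at one point.

\section{Pure Spaces and Their Data at Infinity}

From now on $T_{\alpha\beta}=0$. Theorem \ref{t1} settles the interior of the set $\{\rho=0\}$. The next theorem settles the set $\{\rho\neq0\}$, and these two open sets together are dense in $\scri$.

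\begin{theorem}\label{t2}
An asymptotically de Sitter pure space is determined near $\scri$ by its data $(h,\cE,\rho)$. On each connected component $U$ of $\{\rho\neq0\}$, exactly one of the following holds, locally and after a conformal rescaling of $h$.
\begin{enumerate}
\item[(A)] The metric $h$ is flat and $\cE=0$. The spacetime is conformally flat near $U$.
\item[(B)] One has $h=dx^2+h_\varkappa$, $\cE=M\diag(2,-1,-1)$ and $\rho=\rho(x)$, where $h_\varkappa$ is a surface metric of constant curvature $\varkappa$ and $M\neq0$ is constant. Near $U$ the spacetime has local spherical, plane or hyperbolic symmetry.
\item[(C)] The metric $h$ is flat, $\cE$ is constant with three distinct eigenvalues, and $\rho$ is constant. Near $U$ the spacetime is locally of Bianchi type I.
\end{enumerate}
Conversely, all real analytic data of these three forms are realized by local solutions.
\end{theorem}

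The proof occupies this section and the next two.

\paragraph{Uniqueness.}
Let two solutions in the form (\ref{normal}) have the same data. They share $K^{(1)},K^{(2)},K^{(3)}$. For $r\geq4$ the map (\ref{indicial}) is injective, and by (\ref{Seq}) the coefficient $S^{(r)}$ is fixed by $\rho$ and by lower coefficients of $K$. By induction the two metrics have the same Taylor series.

Choose the same frame on $\scri$ for both. Let $y$ consist of the coordinate components of $\hat e_i=z^{-1}e_i$, the connection matrices $\Gamma_i$, and the frame components of the Riemann tensor. Parallel transport gives
\[
\partial_t\hat e_i=(\delta_{ij}-K_{ij})\hat e_j,\qquad \partial_t\Gamma_i=R(e_0,e_i)-K_{ij}\Gamma_j ,
\]
where $K$ is itself a part of $\Gamma$. For each pair $\alpha\beta$, the equations $\nabla^\gamma R_{\alpha\beta\gamma i}=0$ and $\nabla_{[0}R_{ij]\alpha\beta}=0$ have the principal part of Maxwell's evolution equations. Altogether
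\[
z\partial_zy=z\textstyle\sum_iA_i\,\hat e_i(y)+N(y),
\]
with constant symmetric matrices $A_i$ and a polynomial $N$. The difference of the two solutions satisfies the hypotheses of Lemma \ref{flat}, so they agree near $\scri$.

It follows that a local isometry $\varphi$ of $h$ preserving $\cE$ and $\rho$ extends to the isometry $(z,x)\mapsto(z,\varphi(x))$ of $g$. This gives the symmetries asserted in (B) and (C). In case (A), the field $z^{-1}C^\alpha{}_{\beta\gamma\delta}$ is smooth and vanishes on $\scri$ by (\ref{EB}). It is divergence free for the metric $z^2g$, because $C$ is so for $g$. This equation contains a regular linear symmetric hyperbolic system \cite{Friedrich}, so the Weyl tensor vanishes near $U$.

\paragraph{The degenerate cases.}
It remains to classify the data. On $U$ we fix $h$ by $|\rho|=1$. By Theorem \ref{t1}, both $P$ and the trace-free tensor $\cE$ are Codazzi tensors of $h$. We shall prove the following in Section \ref{general}.

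\begin{lemma}\label{key}
Near a point of $U$ where $\cE$ has three distinct eigenvalues, $h$ is flat and $\cE$ is parallel.
\end{lemma}

The eigenvalues are then locally constant at such points. So these points form an open and closed subset of $U$, and if there is one of them we are in case (C).

Otherwise the eigenvalues are $(-2\tau,\tau,\tau)$ everywhere. Where $\tau\neq0$, let $e_1$ be the unit eigenvector of $-2\tau$. For $Y,Z\perp e_1$ the Codazzi equation gives
\[
Y\tau=0,\qquad \nabla_{e_1}e_1=0,\qquad 3\tau\,h(\nabla_Ye_1,Z)=-e_1(\tau)\,h(Y,Z).
\]
Hence $h=d\ell^2+Q(\ell)^2h_2$ with $Q=|\tau|^{-1/3}$ and a surface metric $h_2$. Conformal flatness forces $h_2$ to have constant curvature $\varkappa$. Rescaling $h$ by $Q^{-2}$ gives the form (B).

If $\kappa_1$ is the sectional curvature of $e_1^\perp$, then $|d\ln Q|^2=\varkappa|\tau|^{2/3}-\kappa_1$. Along a compact path in $U$, this stays bounded as long as $\tau\neq0$, so $\tau$ cannot reach zero. Thus either (B) holds on all of $U$, or $\cE=0$ on $U$, which is case (A).

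\section{The Algebraically General Case}\label{general}

We now prove Lemma \ref{key}, working near a point $p\in U$ where $\cE$ has distinct eigenvalues. There is no summation convention in this section, and $(i,j,k)$ denotes a permutation of $(1,2,3)$.

\paragraph{An adapted frame.}
Take $e_0$ to be the timelike eigenvector $u$ of $S$. By Lemma \ref{alg}, the Weyl tensor is purely electric relative to $u$, and $E$ commutes with $S$. The eigenvalues $E_i$ of $E$ are distinct near $p$, so its eigenvectors $e_i$ diagonalize $S$ and the whole curvature. The vectors $z^{-1}e_\alpha$ are smooth up to $\scri$. The sectional curvatures are
\[
1+\sigma_{\alpha\beta}+\tfrac12(\lambda_\alpha+\lambda_\beta),\qquad \sigma_{0i}=\sigma_{jk}=E_i .
\]
Put $\Gamma_{\alpha\beta\gamma}=g(\nabla_\alpha e_\beta,e_\gamma)$ and $F_{\alpha\beta}=\Gamma_{\beta\alpha\beta}/g(e_\beta,e_\beta)$. For distinct $\alpha,\beta,\gamma,\delta$, the Codazzi equation and the identity $\nabla_{[\alpha}C_{\beta\gamma]\cdot\cdot}=0$ give
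\begin{equation}\label{CB}
e_\alpha\lambda_\beta=(\lambda_\alpha-\lambda_\beta)F_{\alpha\beta},\qquad
e_\alpha\sigma_{\beta\gamma}=(\sigma_{\alpha\gamma}-\sigma_{\beta\gamma})F_{\alpha\beta}+(\sigma_{\alpha\beta}-\sigma_{\beta\gamma})F_{\alpha\gamma}.
\end{equation}
They also show that each of
\begin{equation}\label{cyc}
(\lambda_\beta-\lambda_\gamma)\Gamma_{\alpha\beta\gamma},\qquad(\sigma_{\beta\delta}-\sigma_{\gamma\delta})\Gamma_{\alpha\beta\gamma}
\end{equation}
is invariant under cyclic permutations of $\alpha\beta\gamma$.

If some $\Gamma_{\alpha\beta\gamma}$ with distinct indices is nonzero, the ratio $(\lambda_\beta-\lambda_\gamma)/(\sigma_{\beta\delta}-\sigma_{\gamma\delta})$ must therefore be the same for all three pairs in the triple. For a triple $\{0,i,j\}$ this is impossible near $\scri$. Indeed, the denominators are exactly of order $z^3$, while $\lambda_i-\lambda_0$ is exactly of order $z^4$ and $\lambda_i-\lambda_j=O(z^5)$. So these coefficients vanish, and
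\begin{equation}\label{umetric}
g=-e^{2a_0}dt^2+\textstyle\sum_ie^{2a_i}(\vartheta^i)^2,\qquad a_i=t+b_i ,
\end{equation}
with a coframe $\vartheta^i$ that does not depend on $t$. We let $t$ be proper time on the $u$-line ending at $p$, and redefine $z=e^{-t}$. Then $a_0$ and $b_i$ are smooth in $z$, and $a_0=0$ on $\scri$.

Write $\theta_i=F_{0i}$, $\lambda_0=-\rho z^4e^{\phi}$, $\lambda_i=\rho z^4e^\phi(\frac13+\varpi_i)$ and $E_i=z^3\hat E_i$, with $\rho=\pm1$. Let $\kappa_i$ be the sectional curvature of the $jk$-plane in the metric $\sum e^{2b_i}(\vartheta^i)^2$, and let $\partial_i$ be dual to $\vartheta^i$. The Gauss equation and (\ref{CB}) give
\begin{equation}\label{system}
\begin{aligned}
&\theta_j\theta_k+z^2\kappa_i=1+z^3\hat E_i+\tfrac12\rho z^4e^\phi(\tfrac23-\varpi_i),
&& 1+\dot b_i=e^{a_0}\theta_i,\\
&\partial_t\hat E_i=\dot b_j(\hat E_k-\hat E_i)+\dot b_k(\hat E_j-\hat E_i),
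&&\dot\phi=-\textstyle\sum_i(\frac43+\varpi_i)\dot b_i,\\
&\dot\varpi_i=3\varpi_i-(\tfrac43+\varpi_i)\dot b_i-(\tfrac13+\varpi_i)\dot\phi,
&&\partial_i\phi=-(\tfrac43+\varpi_i)\partial_ia_0 .
\end{aligned}
\end{equation}
The last equation makes $\phi$ constant on $\scri$. After a shift of $t$ we have $\phi=0$ there, and the boundary metric is again $h$.

This system is recursive. The first equation determines $\theta_i^{(r)}$. Up to products of lower coefficients, the others give
\begin{gather*}
(r+3)\,da_0^{(r)}=-d\textstyle\sum_j\theta_j^{(r)},\qquad -rb_i^{(r)}=a_0^{(r)}+\theta_i^{(r)},\\
\phi^{(r)}=-\tfrac43\textstyle\sum_j b_j^{(r)},\qquad (r+3)\varpi_i^{(r)}=\tfrac43\big(\theta_i^{(r)}-\tfrac13\sum_j\theta_j^{(r)}\big).
\end{gather*}
All first-order coefficients vanish. Let $P_i$ and $\cE_i$ be the diagonal entries of $P$ and $\cE$, and let $J=\tr P$, so that $\kappa_i^{(0)}=J-P_i$. We find
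\begin{equation}\label{low}
\begin{aligned}
&\theta_i^{(2)}=-P_i,\qquad a_0^{(2)}=\tfrac15(J-J(p)),\qquad b_i^{(2)}=\tfrac12(P_i-a_0^{(2)}),\\
&\theta_i^{(3)}=-\cE_i,\qquad a_0^{(3)}=\phi^{(3)}=0,\qquad b_i^{(3)}=\tfrac13\cE_i,\qquad
\varpi_i^{(3)}=-\tfrac29\cE_i,\qquad \hat E_i^{(3)}=\cE_i^2-\tfrac13|\cE|^2 .
\end{aligned}
\end{equation}

\paragraph{Orthogonal coordinates.}
Suppose that $\Gamma_{123}\neq0$ on an open set. Since $R_{0ijk}=0$, the tensor $\diag(\theta_i)$ is Codazzi on each slice. The argument following (\ref{cyc}) then shows that $\theta_i$ is an affine function of $E_i$. With this, (\ref{CB}) gives $u\ln|E_j-E_k|=-3\theta_i$.

For cyclic $(i,j,k)$ put $n_i=g([e_j,e_k],e_i)$. By (\ref{cyc}) the $n_i$ are nonzero and proportional to $(E_j-E_k)^2$, so $u\ln(n_1/n_2)=-6(\theta_1-\theta_2)$. On the other hand the form (\ref{umetric}) gives $u\,n_i=(\theta_i-\theta_j-\theta_k)n_i$, so $u\ln(n_1/n_2)=2(\theta_1-\theta_2)$. Hence $\theta_1=\theta_2$ on the open set. This is impossible, because by (\ref{low}) the function $z^{-2}(\theta_1-\theta_2)$ has nonzero $z$-derivative near $p$.

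Thus every $\Gamma$ with three distinct indices vanishes. We may take $\vartheta^i=dx^i$, and with $x^0=t$ we have $F_{\alpha\beta}=e_\alpha a_\beta$. The curvature being diagonal means that, for distinct indices,
\begin{equation}\label{diagonal}
\partial_\alpha\partial_\beta a_\gamma=\partial_\beta a_\alpha\,\partial_\alpha a_\gamma+\partial_\alpha a_\beta\,\partial_\beta a_\gamma-\partial_\alpha a_\gamma\,\partial_\beta a_\gamma .
\end{equation}
In particular $P$ is diagonal.

\paragraph{An integrability condition.}
Put $E_-=E_2-E_3$, $\chi=E_1/E_-$ and $a_\pm=a_2\pm a_3$. From (\ref{CB}),
\begin{align*}
\partial_t\ln|E_-|&=-2\dot a_1-\tfrac12\dot a_+-\tfrac32\chi\dot a_-,&
\dot\chi&=\chi(2\dot a_1-\dot a_+)+\tfrac12(3\chi^2-1)\dot a_-,\\
\partial_1\ln|E_-|&=-\partial_1(2a_0+\tfrac12a_+)+\tfrac32\chi\partial_1a_-,&
\partial_1\chi&=\chi\,\partial_1(2a_0-a_+)-\tfrac12(3\chi^2-1)\partial_1a_- .
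\end{align*}
The two equations on the right, together with (\ref{diagonal}), give $\dot a_-\partial_1\chi+\dot\chi\,\partial_1a_-=2\chi\,\partial_1\dot a_-$. Cross-differentiating the two on the left then yields the exact identity
\begin{equation}\label{W}
\partial_1(\dot b_1-\dot a_0)=-3\chi\,\partial_1(\dot b_2-\dot b_3).
\end{equation}
Its cyclic permutations hold as well.

On $\scri$ define $d_1=\cE_2-\cE_3$ and cyclically. Then $\sum d_i=0$, $3\cE_1=d_3-d_2$, and $\Delta=d_1d_2d_3\neq0$. By (\ref{low}), the orders $z^3$ and $z^2$ of (\ref{W}) are
\begin{equation}\label{orders}
d_3\partial_1\cE_2+d_2\partial_1\cE_3=0,\qquad d_1\partial_1J=-5(d_3\partial_1P_2+d_2\partial_1P_3).
\end{equation}

\paragraph{The geometry of infinity.}
In this paragraph $b_i$ and $\kappa_i$ stand for their boundary values, and $p_{ij}=\partial_ib_j$. The Codazzi equations are $\partial_i\cE_j=(\cE_i-\cE_j)p_{ij}$ and $\partial_iP_j=(P_i-P_j)p_{ij}$. The first relation in (\ref{orders}) becomes $d_3^2p_{12}=d_2^2p_{13}$. So there are functions $v_i$ with
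\begin{equation}\label{v}
p_{ij}=v_id_j^2,\qquad \partial_id_i=-v_i\Delta,\qquad \partial_id_j=v_id_jd_k(d_j-2d_k)\qquad(i\neq j).
\end{equation}
If all the $v_i$ vanish, then $h$ is flat and $\cE$ is parallel. We must show that they do.

With $\Sigma=\sum d_iP_i$, the second relation in (\ref{orders}) and the Codazzi equation for $P$ give
\begin{equation}\label{Sigma}
d_i\partial_iJ=5v_id_jd_k\Sigma,\qquad \partial_i\Sigma=v_i(5d_jd_k-2d_j^2-2d_k^2)\Sigma .
\end{equation}
By (\ref{v}), $\partial_i\ln|d_id_j|=-2p_{ik}$. We may therefore reparametrize the coordinates so that $e^{-2b_i}=\varepsilon_id_jd_k$ with $\varepsilon_i=\pm1$. Equation (\ref{diagonal}) becomes $\partial_jv_i=6v_iv_jd_i^2$, so $w_i=v_i(d_jd_k)^3$ depends only on $x^i$. Define
\[
V_i=\varepsilon_iv_i^2(d_jd_k)^3,\qquad W_i=\varepsilon_i\partial_iw_i,\qquad Y_i=W_i+(6d_j^2+6d_k^2-3d_jd_k)V_i .
\]
From (\ref{v}) we get $e^{-2b_i}(\partial_ip_{ij}+p_{ij}^2-p_{ij}\partial_ib_i)=Y_i/d_k^2-5V_i$ and $e^{-2b_k}p_{ki}p_{kj}=V_k$. The curvature formula for an orthogonal metric then gives
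\begin{equation}\label{kappa}
\kappa_k=5V_i+5V_j-V_k-(Y_i+Y_j)/d_k^2 .
\end{equation}

Suppose that $v_1\neq0$ on an open set. Write $f'=v_1^{-1}\partial_1f$, $m=d_2d_3$ and $n=d_2^2+d_3^2$. Then $|\cE|^2=\frac23(n+m)$, $9\cE_1^2=n-2m$, and
\begin{equation}\label{primes}
\begin{gathered}
d_1'=-md_1,\quad m'=2m(m-n),\quad n'=2m(n-4m),\quad \cE_1'=3m\cE_1,\quad (|\cE|^2)'=-4m^2,\\
V_1'=2Y_1-6nV_1,\qquad V_2'=6d_2^2V_2,\qquad V_3'=6d_3^2V_3 .
\end{gathered}
\end{equation}
Put $\Phi=d_2^2\kappa_2-d_3^2\kappa_3$, $\ \Xi=d_1^2\kappa_1-d_2^2\kappa_2-d_3^2\kappa_3$ and $\Theta=\sum\cE_iV_i$. By (\ref{kappa}),
\[
\Phi=W_2-W_3+15d_1\Theta,\qquad V_1'=\Xi+2mV_1-(6d_2^2+10m)V_2-(6d_3^2+10m)V_3 .
\]
It follows that $\Theta'=5m\Theta+\cE_1\Xi$, and hence
\begin{equation}\label{Phi}
\Phi'=15d_1(4m\Theta+\cE_1\Xi).
\end{equation}
After shrinking the open set and relabeling, we are in one of two cases.

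\smallskip
\emph{Case (i): $v_1v_2\neq0$.}
By (\ref{v}) and (\ref{Sigma}), $\partial_i(\Sigma/\Delta)=4v_id_jd_k\,\Sigma/\Delta$. Also $\partial_j(v_id_jd_k)=4v_iv_jd_i\Delta$. Cross-differentiation gives $(d_2-d_1)\Sigma=3\cE_3\Sigma=0$. As $\partial_1\cE_3\neq0$, we conclude that $\Sigma=0$.

Thus $P_i$ is an affine function of $\cE_i$, and $J$ is constant by (\ref{Sigma}). The Codazzi equations then show that $\kappa_i=c_0+c_1\cE_i$ with constants $c_0$ and $c_1$. Consequently $\Phi=d_1(3c_0\cE_1+\frac12c_1|\cE|^2)$ and $\Xi=m(2c_0-c_1\cE_1)$, and (\ref{Phi}) becomes
\[
60\,\Theta=-24c_0\cE_1+c_1\big(21\cE_1^2-\tfrac32|\cE|^2\big).
\]
The same equation holds with $\cE_2$ in place of $\cE_1$, since $v_2\neq0$. Subtraction gives $8c_0+7c_1\cE_3=0$. As $\cE_3$ is not constant, $c_0=c_1=0$. So in this case \emph{$h$ is flat}.

\smallskip
\emph{Case (ii): $v_2=v_3=0$.}
Now $\kappa_1=-V_1$ and $\kappa_j=5V_1-Y_1/d_j^2$ for $j=2,3$. Therefore
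\[
\Sigma=d_1(6V_1-Y_1/m),\qquad J'=30mV_1-5Y_1,\qquad \Phi=5(d_2^2-d_3^2)V_1 .
\]
Differentiating the definition of $\Phi$, with $\kappa_j'=J'-d_j^2(\kappa_j-\kappa_1)$, gives
$\Phi'=(d_2^2-d_3^2)[(40m-6n)V_1-8Y_1]$. Comparison with (\ref{Phi}) yields
\[
(d_2^2-d_3^2)\,[\,3Y_1-(4n+5m)V_1\,]=0 .
\]
On an open set where $d_2\neq d_3$, we would have $V_1'=\frac{10}3(m-n)V_1$ and $\Sigma=d_1V_1(13m-4n)/3m$. The equation $\Sigma'=(5m-2n)\Sigma$ would then reduce to $(2n+m)(n+2m)=0$. This is false, since $2n+m>0$ and $n+2m=d_1^2$.

Hence $d_2=d_3$, so that $\cE_1=0$ and $b_2=b_3$. Taking $\xi=b_2$ as the first coordinate, we have
\begin{equation}\label{plane}
h=\frac{d\xi^2}{f(\xi)}+e^{2\xi}\big[(dx^2)^2+(dx^3)^2\big],\qquad |\cE|^2=e^{-2\xi}.
\end{equation}
Here $P_2=P_3=-\frac12f$ and $J=-\frac32f-\frac12\partial_\xi f$. The second relation in (\ref{orders}) says that $J-5P_2$ is constant. So \emph{$f=c_0+c_1e^{2\xi}$} with constants $c_0$ and $c_1$.

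\paragraph{The obstruction at sixth order.}
We exclude both cases with the order $z^6$ of (\ref{W}). Let $\cR$ be the algebra of constants in case (i), and the algebra of polynomials in $\xi$ and $e^{2\xi}$ in case (ii). In the second case $\cR$ is closed under differentiation and integration in $\xi$.

Since the first-order coefficients vanish, odd coefficients do not enter the recursion for $\theta_i,b_i,a_0,\phi,\varpi_i$ at orders 2 and 4. Nor do they enter $\kappa_i^{(2)}$ or $\kappa_i^{(4)}$. We claim that all these coefficients lie in $\cR$ and are the same for $i=2$ and $i=3$. In case (i) the recursion produces constants independent of $i$, and these only rescale the flat metric. In case (ii) the claim follows by induction from (\ref{system}). Indeed, the sectional curvatures of a metric of the form $e^{2b_1}d\xi^2+e^{2b_2}[(dx^2)^2+(dx^3)^2]$ are polynomials in $e^{-2b_1}$, $\partial_\xi b_2$ and their derivatives, and $f\in\cR$.

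At order 6 the only other contributions are $\hat E_i^{(3)}$ and products of two third-order coefficients. Write $\simeq$ for equality modulo $\cR$. Using (\ref{low}) and $\cE_j\cE_k=\cE_i^2-\frac12|\cE|^2$, we obtain from (\ref{system})
\begin{align*}
\theta_i^{(6)}&\simeq\tfrac1{12}|\cE|^2,&
-6b_i^{(6)}&\simeq a_0^{(6)}+\tfrac1{12}|\cE|^2,\\
\phi^{(6)}&\simeq-\tfrac43a_0^{(6)},&
-6\phi^{(6)}&\simeq8\textstyle\sum_ib_i^{(6)}-\frac29|\cE|^2 .
\end{align*}
The solution is $a_0^{(6)}\simeq-\frac5{108}|\cE|^2$ and $b_i^{(6)}\simeq-\frac1{162}|\cE|^2$. Moreover $b_2^{(6)}=b_3^{(6)}$ exactly, because the terms in $\cR$ are symmetric under $2\leftrightarrow3$. The left side of (\ref{W}) at order $z^6$ is therefore
\[
-6\,\partial_1\big(b_1^{(6)}-a_0^{(6)}\big)\simeq-\tfrac{13}{54}\,\partial_1|\cE|^2 .
\]
On the right side, $b_2-b_3$ has no terms of order 1, 2, 4 or 6, and $\chi^{(1)}=0$. Only the product of the third-order terms remains. By (\ref{low}), $\chi^{(3)}=(2\cE_1^2-\frac13|\cE|^2)/d_1=-2m/3d_1$. So by (\ref{primes}) the right side is
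\[
3\chi^{(3)}\partial_1d_1=2v_1m^2=-\tfrac12\,\partial_1|\cE|^2 .
\]
Comparing the two sides gives
\begin{equation}\label{obstruction}
\tfrac7{27}\,\partial_1|\cE|^2\in\partial_1\cR .
\end{equation}
In case (i) this contradicts $\partial_1|\cE|^2=-4v_1m^2\neq0$. In case (ii) it contradicts (\ref{plane}), because $e^{-2\xi}\notin\cR$. Hence all the $v_i$ vanish, and Lemma \ref{key} is proved.

\section{Existence of the Exceptional Solutions}

We use the following theorem on Fuchsian systems \cite{Fuchs}. Let $F$ be analytic, and let $A$ be a constant matrix with no eigenvalue of negative real part. Then the system $(\eta\partial_\eta+A)y=\eta F(\eta,x,y,\partial_xy)$ has a unique local analytic solution that vanishes at $\eta=0$. By subtraction, any analytic initial value in $\ker A$ may be prescribed instead. We write $\mathcal D=\eta\partial_\eta$.

For case (B) we take the conformal product form familiar from the Riemannian theory \cite{Der},
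\[
g=\omega^{-2}\big[e^{2\psi}(-d\eta^2+dx^2)+h_\varkappa\big],
\]
with $\omega$ and $\psi$ depending on $(\eta,x)$. The Weyl tensor of the product is a parallel tensor times the sum of the two Gauss curvatures. If this sum equals $6M\omega$, the Weyl tensor of $g$ is divergence free. This condition and $R=12$ read
\begin{equation}\label{exist}
\begin{aligned}
\psi_{\eta\eta}-\psi_{xx}&=e^{2\psi}(6M\omega-\varkappa),\\
\omega(\omega_{\eta\eta}-\omega_{xx})&=2(\omega_\eta^2-\omega_x^2)-2e^{2\psi}(1-M\omega^3).
\end{aligned}
\end{equation}
The Kottler metric is the solution with $d\omega_0/d\eta=e^{2\psi_0}=1-\varkappa\omega_0^2+2M\omega_0^3$ and $\omega_0(0)=0$. Substituting $\omega=\omega_0+\eta^5y_1$ and $\psi=\psi_0+\eta^5y_2$ gives
\[
\mathcal D(\mathcal D+5)y_1=\eta F_1,\qquad(\mathcal D+4)(\mathcal D+5)y_2=\eta F_2 ,
\]
where $F_1$ and $F_2$ are analytic in $\eta$, $y$, $\mathcal Dy$, $\eta\partial_xy$ and $\eta\partial_x^2y$. This is a Fuchsian system for $(y,\mathcal Dy,\eta\partial_xy)$, and $y_1(0,x)$ can be prescribed freely.

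The resulting metric differs from the Kottler metric at relative order $\eta^4$. So it satisfies (\ref{falloff}) and has the same $h$ and $\cE$, which are those of (B). The conformal transformation law of the Ricci tensor gives $\rho=30\,y_1(0,x)$.

For case (A), set $M=\varkappa=\psi=0$ and let $\omega$ depend on all three spatial coordinates. In the second equation of (\ref{exist}), $\omega_{xx}$ and $\omega_x^2$ become the flat Laplacian and the squared gradient. The same argument applies.

For case (C), take a diagonal Bianchi I metric with $\theta_i=H+z^3y_i$ and $\lambda_i=z^4(\frac13\nu+\pi_i)$, where $\sum y_i=\sum\pi_i=0$. Define $H>0$ by the constraint $3H^2=3+z^4\nu+\frac12z^6|y|^2$. With $\eta=z$, the trace-free spatial part of (\ref{einstein}) and the Codazzi equation $\dot\lambda_i=(\lambda_0-\lambda_i)\theta_i$ take the form
\[
\mathcal Dy=zF_1,\qquad\mathcal D\nu=zF_2,\qquad(\mathcal D+3)\pi=zF_3 .
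\]
We solve these with $y(0)=-\cE$ and $\nu(0)=\rho$. The remaining component of (\ref{einstein}) follows from the contracted Bianchi identity, as $H\neq0$. This completes the proof of Theorem \ref{t2}.

\section{de Sitter Symmetry and the Dark Radiation}

The de Sitter group acts on a closed $\scri$ when $\scri$ is the conformally round three-sphere. The Cotton tensor then vanishes, so Theorem \ref{t1} does not force $\rho$ to vanish. The classification supplies the missing restriction.

\begin{theorem}\label{t3}
Let an asymptotically de Sitter pure space have the conformally round $S^3$ as its future infinity. Then $\rho\,\cE=0$ at every point of $\scri$. If $\cE\neq0$ on a dense set, the Einstein equation holds in the interior of the domain of dependence of $\scri$. If the data are analytic, the spacetime is either Einstein or conformally flat near $\scri$.
\end{theorem}

\begin{proof}
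We must exclude a component $U$ of type (B) or (C). In either case there is locally a conformal Killing field $Z$ that is an eigenvector of $\cE$ for a nonzero simple eigenvalue, normalized by $|\cE||Z|^3=1$. In the coordinates of Theorem \ref{t2} it is a translation. It is normal to a family of umbilic surfaces, on each of which $|\rho||Z|^4$ is a nonzero constant. All these properties are conformally invariant.

By Liouville's theorem $Z$ extends to $S^3$. By connectedness the extension has the same properties throughout $U$. One of the umbilic surfaces is part of a round sphere $\mathbb S$, and by analyticity $Z$ is normal to all of $\mathbb S$. Since $Z$ is bounded, $|\rho|$ has a positive lower bound on the component of $\mathbb S\cap U$ containing this surface. That component is therefore closed in $\mathbb S$, and so $\mathbb S\subset U$.

The normal component of $\cE_{ij}Z^j$ then vanishes nowhere on $\mathbb S$, and its flux is nonzero. But $\cE_{ij}Z^j$ is divergence free on $S^3$, because $\cE$ is trace free and divergence free. This contradicts Gauss's theorem. The remaining statements follow from Theorems \ref{t1} and \ref{t2}.
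\end{proof}

\section{Discussion}

The mechanism proposed in \cite{Chen} is thus valid under a sharp condition. The vacuum energy drops out and the boundary fixes $\Lambda=3/l^2$. The only other freedom in the integration is the function $\rho$, and a generic boundary metric forces $\rho$ to vanish. In pure space the Einstein equation can fail near $\scri$ only on the three families of Theorem \ref{t2}.

This also clarifies the status of the dark radiation of \cite{CIT}. Once the perfect fluid form is dropped it can be inhomogeneous, since $\rho$ is arbitrary in case (A). However, it cannot be present in any region of $\scri$ where frozen gravitational waves leave a nonzero Cotton tensor. Nor can it be superposed freely on gravitational perturbations of de Sitter space. If a family of pure spaces with round infinity has $\cE=\epsilon\cE_*+o(\epsilon)$ and $\rho=\epsilon\rho_*+o(\epsilon)$, then $\rho_*\cE_*=0$ by Theorem \ref{t3}.

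The results have definite limits. They assume a smooth conformal boundary and the falloff (\ref{falloff}), which excludes a slower mode $S=O(\Omega)$. Theorem \ref{t1} makes no claim outside the domain of dependence of $\scri$, and that domain omits events which can signal into a black hole. Theorem \ref{t2} describes a neighborhood of $\scri$ in pure space, and its converse is proved for analytic data. Finally, the analysis is classical. The radius $l$ remains a boundary datum, and the ghost problem and the quantum instability of de Sitter space raised in \cite{Chen} are not addressed.

\begin{thebibliography}{99}
\bibitem{Weinberg} S. Weinberg, Rev. Mod. Phys. \textbf{61}, 1 (1989).
\bibitem{Chen} P. Chen, Mod. Phys. Lett. A \textbf{25}, 2795 (2010) [arXiv:1002.4275].
\bibitem{Cook} R. J. Cook, arXiv:0810.4495.
\bibitem{SKY} G. Stephenson, Nuovo Cimento \textbf{9}, 263 (1958); C. W. Kilmister and D. J. Newman, Proc. Camb. Phil. Soc. \textbf{57}, 851 (1961); C. N. Yang, Phys. Rev. Lett. \textbf{33}, 445 (1974).
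\bibitem{Thompson} A. H. Thompson, Phys. Rev. Lett. \textbf{34}, 507 (1975) and \textbf{35}, 320 (1975); R. Pavelle, Phys. Rev. Lett. \textbf{34}, 1114 (1975); W.-T. Ni, Phys. Rev. Lett. \textbf{35}, 319 (1975).
\bibitem{CIT} P. Chen, K. Izumi and N.-E. Tung, arXiv:1304.6334.
\bibitem{MM} C. A. Mantica and L. G. Molinari, arXiv:2210.06173.
\bibitem{GN} B. S. Guilfoyle and B. C. Nolan, Gen. Rel. Grav. \textbf{30}, 473 (1998).
\bibitem{DS} A. Derdzi\'nski and C.-L. Shen, Proc. London Math. Soc. \textbf{47}, 15 (1983).
\bibitem{FG} A. A. Starobinsky, JETP Lett. \textbf{37}, 66 (1983); C. Fefferman and C. R. Graham, Ast\'erisque, hors s\'erie, 95 (1985); C. R. Graham and J. M. Lee, Adv. Math. \textbf{87}, 186 (1991).
\bibitem{Friedrich} H. Friedrich, J. Geom. Phys. \textbf{3}, 101 (1986).
\bibitem{Maldacena} J. Maldacena, arXiv:1105.5632.
\bibitem{Der} A. Derdzi\'nski, \emph{Harmonic curvature in dimension four}, arXiv:2401.00585.
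\bibitem{silent} H. van Elst, C. Uggla, W. M. Lesame, G. F. R. Ellis and R. Maartens, arXiv:gr-qc/9611002; M. Mars, arXiv:gr-qc/9909089.
\bibitem{Camenzind} M. Camenzind, J. Math. Phys. \textbf{16}, 1023 (1975).
\bibitem{ABK} A. Ashtekar, B. Bonga and A. Kesavan, Class. Quantum Grav. \textbf{32}, 025004 (2015).
\bibitem{Fuchs} S. Kichenassamy and W. Littman, Commun. Partial Diff. Eq. \textbf{18}, 431 (1993); S. Kichenassamy, \emph{Fuchsian Reduction} (Birkh\"auser, 2007).
\end{thebibliography}

\end{document}
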